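\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\bf A short proof of the recipe theorem for the topological Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{EMS}, Ellis-Monaghan and Sarmiento gave a recipe theorem that identifies multiplicative deletion-contraction invariants of ribbon graphs as evaluations of the Bollob\'as-Riordan polynomial. We give a short, self-contained proof. It uses a single move, the handle slide, and needs neither the four-term identities for rotations and twists nor a canonical form for chord diagrams. We then determine exactly which minor closed classes can serve as the domain in the theorem. Not all of them can, and our proof applies to all that can.
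\end{abstract}

\section{Introduction}\label{introduction}

The classical recipe theorem says that a multiplicative graph invariant obeying a deletion-contraction rule is an evaluation of the Tutte polynomial, and reads the evaluation off from the smallest graphs. It goes back to Tutte~\cite{Tut47} and Brylawski~\cite{Bry72}; see also Oxley and Welsh~\cite{OW79} and the survey of Brylawski and Oxley~\cite{BO92}.

In \cite{BR01}, \cite{BR02}, Bollob\'as and Riordan introduced a Tutte polynomial $R(G;x,y,z,w)$ for ribbon graphs and proved that it is universal. Ellis-Monaghan and Sarmiento~\cite[Theorem 3.1]{EMS} gave the corresponding recipe theorem. The difficulty is that deletion and contraction stop at one-vertex ribbon graphs, in which the loops may be entangled arbitrarily. The proof in \cite{EMS} deals with these by importing two results from \cite{BR02}. One is a pair of four-term identities for the rotations and twists of a signed chord diagram. The other is that these moves take every diagram to a canonical one, which amounts to the classification of surfaces with one or more boundary components. The recipe theorems of Avohou, Ben Geloun and Hounkonnou~\cite{ABH}, for ribbon graphs with half-edges, also rest on canonical diagrams.

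We show that both results can be dispensed with. A smallest counterexample has one vertex, and it remains a counterexample after a handle slide. A twisted loop, or a pair of interlaced untwisted loops, has a connected boundary, so all the other loops can be slid along this boundary into one corner. The graph is then a one-point join, and multiplicativity finishes the proof.

The ingredients have a history. Subtracting the expected answer, and contracting a two-vertex graph in two ways, are ideas from \cite{BR01}, \cite{BR02} and \cite{EMS}. Splitting off a crosscap or a handle is the opening step in the classification of surfaces, as in Brahana~\cite{Bra21}; see Moffatt and Mphako-Banda~\cite{MM17} for handle slides of ribbon graphs. Our contribution is to observe that the recipe theorem needs only this opening step, taken once, and that for a slide the deletion terms simply vanish. The argument uses multiplicativity, so it does not reprove the universality theorem of \cite{BR02}, where that is not assumed.

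The domain of the invariant needs some care. The 2009 preprint of \cite{EMS}, to which we refer throughout, allows any minor closed class containing three particular graphs. Its proof, however, evaluates the invariant on two-vertex graphs that such a class need not contain, and in this generality the statement is false (Corollary~\ref{false}). The later formulation in \cite{ABH} requires the domain to contain all two-vertex graphs. In Section~\ref{recipethm} we prove the theorem assuming only that the domain contains certain of the two-vertex graphs used in \cite{EMS}. In Section~\ref{domains} we show that the same proof gives the theorem on every minor closed class for which it is true.

\section{Preliminaries}\label{preliminaries}

We follow \cite{BR02} and \cite{GT87}. A \emph{ribbon graph} is a surface with boundary made of vertex discs and edge ribbons, considered up to isomorphism. Each edge has two \emph{ends}, where it is attached, and two \emph{sides}. We write $k(G)$, $\rk(G)$ and $n(G)$ for the number of components, the rank and the nullity of $G$, and $bc(G)$ for its number of boundary components. We put $t(G)=0$ if $G$ is orientable and $t(G)=1$ if not. A set of edges is identified with the spanning subgraph it defines.

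An edge is \emph{ordinary} if it is not a loop and not a bridge. To contract a non-loop edge $e$, we regard the union of $e$ and its two vertices as one vertex. Thus $G/e$ and $G$ are the same surface. A class is \emph{minor closed} if it is closed under deleting edges, deleting isolated vertices, and contracting non-loop edges. We never need to contract a loop.

A \emph{bouquet} is a ribbon graph with one vertex. A loop is \emph{twisted} if it forms a M\"obius band with its vertex, and two loops \emph{interlace} if their ends alternate around the vertex. A bouquet is a \emph{join} $B_1*B_2$ if its vertex boundary can be cut into two arcs, one carrying the loops of $B_1$ and the other those of $B_2$. As in \cite{EMS}, $D_{100}$ is the bouquet with one untwisted loop, $D_{101}$ has one twisted loop, and $D_{210}$ has two interlaced untwisted loops. We call these three bouquets \emph{basic}. Note that
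\[
bc(D_{100})=2,\qquad bc(D_{101})=bc(D_{210})=1.
\]

\begin{defi}[\cite{BR02}]
The topological Tutte polynomial of a ribbon graph $G$ is the element
\[
R(G;x,y,z,w)=\sum_{A\subseteq E(G)}(x-1)^{\rk(G)-\rk(A)}\,y^{n(A)}z^{k(A)-bc(A)+n(A)}w^{t(A)}
\]
of $\mathbb Z[x,y,z,w]/\langle w^2-w\rangle$.
\end{defi}

We need only the following elementary properties from \cite{BR02}, whose proofs we include for completeness.

\begin{prop}\label{Rfacts}
\mbox{}
\begin{enumerate}
\item[(a)] $R(G)=R(G/e)+R(G-e)$ for an ordinary edge $e$, and $R(G)=xR(G/e)$ for a bridge $e$.
\item[(b)] $R$ is multiplicative on disjoint unions and joins of bouquets.
\item[(c)] $R=1$ on edgeless graphs, and
\[
R(D_{100})=1+y,\quad R(D_{101})=1+yzw,\quad R(D_{210})=1+2y+y^2z^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Contracting a non-loop edge $e$ preserves the surface and the nullity, so the sets containing $e$ contribute $R(G/e)$. If $e$ is ordinary, the other sets contribute $R(G-e)$. If $e$ is a bridge, adding it to one of the other sets lowers $k$ and $bc$ by one, raises $\rk$ by one, and preserves $n$ and $t$. Those sets therefore contribute $(x-1)R(G/e)$. This proves (a). For (b), all ranks are zero, $n$ and $k-bc$ are additive on unions and joins, and $w^t$ is multiplicative because $w^2=w$. Part (c) is read off from the definition.
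\end{proof}

\section{The recipe theorem}\label{recipethm}

In this section we describe the handle slide, prove one lemma about it, and deduce the theorem.

Let $g$ and $e$ be different loops of a bouquet $B$, with an end of $g$ next to an end of $e$. The boundary arc between these ends continues along one side of $e$. A \emph{handle slide} of $g$ over $e$ carries this end of $g$ along that side, and leaves it on the vertex beside the other end of $e$. The result is a bouquet $B'$ with the same number of loops.

Now stop the slide halfway, as in Figure~\ref{Fig:slide}. Regard the middle part of the ribbon $e$, where $g$ is attached, as a new vertex. It divides $e$ into two edges $e_1$ and $e_2$, named in the order of travel. We call this two-vertex ribbon graph $H$ the \emph{halfway graph} of the slide. Contracting $e_1$ returns the end of $g$ to its starting place, while contracting $e_2$ completes its journey. So, whether or not $e$ is twisted,
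\begin{equation}\label{halfway}
H/e_1=B\qquad\text{and}\qquad H/e_2=B'.
\end{equation}

\begin{figure}[hbtp]
\begin{center}
\begin{tikzpicture}
\begin{scope}
\draw[line width=2pt] (0,0)--(3.6,0);
\draw (1,0) arc (180:0:0.8);
\draw (0.6,0)--(0.6,1.5);
\node at (0.35,1.3) {$g$};
\node at (1.8,1.05) {$e$};
\node at (1.8,-0.5) {$B=H/e_1$};
\end{scope}
\begin{scope}[xshift=4.5cm]
\draw[line width=2pt] (0,0)--(3.6,0);
\draw (1,0) arc (180:0:0.8);
\fill (1.8,0.8) circle (3pt);
\draw (1.8,0.8)--(1.8,1.5);
\node at (1.55,1.3) {$g$};
\node at (0.85,0.6) {$e_1$};
\node at (2.8,0.6) {$e_2$};
\node at (1.8,-0.5) {$H$};
\end{scope}
\begin{scope}[xshift=9cm]
\draw[line width=2pt] (0,0)--(3.6,0);
\draw (1,0) arc (180:0:0.8);
\draw (3,0)--(3,1.5);
\node at (3.25,1.3) {$g$};
\node at (1.8,1.05) {$e$};
\node at (1.8,-0.5) {$B'=H/e_2$};
\end{scope}
\end{tikzpicture}
\caption{A slide over an untwisted loop, and its halfway graph. The heavy line is the boundary of the original vertex. All other ends are omitted.}\label{Fig:slide}
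\end{center}
\end{figure}

A minor closed class \emph{admits slides} if it contains the halfway graph of every slide of each of its bouquets. By (\ref{halfway}), it then contains the result of the slide too. Any minor closed class containing all two-vertex ribbon graphs admits slides, and in particular so does the class of all ribbon graphs. Since $H$ is homeomorphic to $B$, so does the class of orientable ribbon graphs with $D_{101}$ adjoined, which is the domain used for the example in \cite{EMS}.

\begin{lem}\label{sweep}
Every bouquet $B$ with at least one loop can be taken by handle slides to a join $S*B_0$ in which $S$ is basic. Here $B_0$ may have no loops.
\end{lem}

\begin{proof}
Suppose first that deleting some loops of $B$ leaves a copy $S$ of $D_{101}$ or $D_{210}$. The boundary of $S$ is a single circle. It passes in turn through arcs $c_1,\dots,c_p$ of the vertex boundary, each joined to the next by a side of a loop of $S$. All the ends of the other loops of $B$ lie in these arcs. For $i=1,\dots,p-1$ in turn, slide the ends lying in $c_i$ along the side leading to $c_{i+1}$, one at a time and nearest first. This leaves $S$ in place and collects all the other ends in $c_p$, so the result is a join $S*B_0$.

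Otherwise no loop is twisted and no two loops interlace. Among the arcs of the vertex boundary that run between the two ends of a loop, choose one that is minimal under inclusion. A loop with one end inside this arc would have both ends there, contrary to minimality. So the arc contains no other end, and $B$ is already a join $D_{100}*B_0$.
\end{proof}

For example, write an orientable bouquet as the cyclic word of its ends, with $a$ and $b$ interlaced and with capital letters for strings of other ends. The lemma performs
\[
aXbYaZbW\;\to\; abYaZbXW\;\to\; abYaXWZb\;\to\; abXWZYab,
\]
and the last cyclic word is $abab\,XWZY$.

\begin{thm}[The recipe theorem \cite{EMS}]\label{recipe}
Let $\M$ be a minor closed class of ribbon graphs that contains the basic bouquets and admits slides. Let $\R$ be a commutative ring with unity, let $F\colon\M\to\R$, and put $q=F(D_{100})$, $r=F(D_{101})$, $s=F(D_{210})$. Suppose that a unit $\alpha\in\R$ and elements $x,u,v\in\R$ satisfy the following, for graphs in $\M$.
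\begin{enumerate}
\item\label{delcon} $F(G)=F(G/e)+F(G-e)$ if $e$ is ordinary, and $F(G)=xF(G/e)$ if $e$ is a bridge.
\item\label{mult} $F$ is multiplicative on disjoint unions of bouquets, and $\alpha F(B_1*B_2)=F(B_1)F(B_2)$ for bouquets $B_1$ and $B_2$.
\item\label{edgeless} $F$ takes the value $\alpha^n$ on the edgeless graph with $n$ vertices.
\item\label{relations} $(q-\alpha)^2u^2=\alpha(s-2q+\alpha)$, \ $(q-\alpha)uv=r-\alpha$, \ and $v^2=v$.
\end{enumerate}
Then, for every $G\in\M$,
\begin{equation}\label{formula}
F(G)=\alpha^{k(G)}R(G;x,\alpha^{-1}q-1,u,v).
\end{equation}
\end{thm}

\begin{proof}
Let $P(G)$ be the right side of (\ref{formula}), which is defined because $v^2=v$. Contracting a non-loop edge or deleting an ordinary one preserves $k$, so $P$ satisfies Items~\ref{delcon}--\ref{edgeless} by Proposition~\ref{Rfacts}. By Proposition~\ref{Rfacts}(c) and Item~\ref{relations},
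\begin{gather*}
P(D_{100})=q,\qquad P(D_{101})=\alpha+(q-\alpha)uv=r,\\
P(D_{210})=2q-\alpha+\alpha^{-1}(q-\alpha)^2u^2=s.
\end{gather*}
Thus $\Delta=F-P$ satisfies Item~\ref{delcon} and vanishes on the basic bouquets. Suppose that $\Delta\ne0$, and let $m$ be the least number of edges of a graph in $\M$ on which $\Delta$ is nonzero. By Item~\ref{edgeless}, $m\ge1$.

\medskip
\noindent\emph{Step 1.} By Item~\ref{delcon} and the choice of $m$,
\begin{equation}\label{vanish}
\Delta(G)=0\ \text{ if $G\in\M$ has $m$ edges, not all of them loops.}
\end{equation}
A counterexample with $m$ edges is therefore a disjoint union of bouquets. By Item~\ref{mult}, one of these bouquets, $B$, has $\Delta(B)\neq0$, and so $B$ has $m$ loops.

\medskip
\noindent\emph{Step 2.} Let $H\in\M$ have two vertices and $m+1$ edges, and let $e_1$ and $e_2$ be distinct edges joining the two vertices. They are parallel, so both are ordinary. Deleting either leaves the other as a non-loop edge, so $\Delta(H-e_i)=0$ by (\ref{vanish}). Item~\ref{delcon} now gives
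\begin{equation}\label{exchange}
\Delta(H/e_1)=\Delta(H)=\Delta(H/e_2).
\end{equation}

\medskip
\noindent\emph{Step 3.} By (\ref{halfway}) and (\ref{exchange}), handle slides of $B$ do not change the value of $\Delta$. By Lemma~\ref{sweep} we may then assume that $B=S*B_0$ with $S$ basic. Since $B_0$ has fewer than $m$ loops,
\[
\alpha F(B)=F(S)F(B_0)=P(S)P(B_0)=\alpha P(B).
\]
As $\alpha$ is a unit, $\Delta(B)=0$, a contradiction.
\end{proof}

\section{The domain of the invariant}\label{domains}

Theorem~\ref{recipe} is now proved. This section shows that some hypothesis on $\M$ beyond minor closure is unavoidable, and finds the weakest one.

Let $\M$ be minor closed. Whenever $H\in\M$ has two vertices and $e_1,e_2$ are non-loop edges of $H$, declare the bouquets $H/e_1$ and $H/e_2$ to be equivalent. We say that two bouquets are \emph{linked in $\M$} if they are related by the equivalence relation that this generates. Linked bouquets have the same number of loops. Call a bouquet \emph{settled} if it has no loops, is basic, or is a join of two bouquets that each have at least one loop.

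\begin{thm}\label{exact}
For a minor closed class $\M$ containing the basic bouquets, the following are equivalent.
\begin{enumerate}
\item[(a)] Over every commutative ring with unity, Items~\ref{delcon}--\ref{relations} of Theorem~\ref{recipe} imply (\ref{formula}) for all $G\in\M$.
\item[(b)] Every bouquet in $\M$ is linked in $\M$ to a settled bouquet.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (b), and suppose that (\ref{formula}) fails. Steps 1 and 2 above do not use the assumption that $\M$ admits slides. Together with (b), they give a settled bouquet with $m\ge1$ loops on which $\Delta\ne0$. It cannot be basic, so it is a join of two bouquets with fewer than $m$ loops. The calculation in Step 3 then gives a contradiction.

Now suppose that (b) fails, so that some equivalence class $\C$ of linked bouquets has no settled member. We construct a counterexample over $\R=\mathbb Z[\varepsilon]/\langle\varepsilon^2\rangle$ by summing a contraction-invariant weight over subgraphs, a device of Tutte~\cite{Tut47}. For $K\in\M$, contract a maximal spanning forest and discard the isolated vertices. Put $\omega(K)=1$ if nothing remains, $\omega(K)=\varepsilon$ if what remains is a member of $\C$, and $\omega(K)=0$ otherwise.

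This does not depend on the forest. Indeed, the number of bouquets remaining is the number of components of $K$ that contain a cycle. Moreover, any two spanning trees of a component are connected by exchanges $T\mapsto T-e_1+e_2$. Contracting $T-e_1$ in that component gives a two-vertex graph in $\M$, which links the two bouquets concerned.

It follows that $\omega(K/e)=\omega(K)$ for every non-loop edge $e$, since we may choose the forest to contain $e$. Define
\[
F(G)=\sum_{\substack{A\subseteq E(G)\\ \rk(A)=\rk(G)}}\omega(A).
\]
For a non-loop edge $e$, the sets containing $e$ contribute $F(G/e)$. The other sets contribute $F(G-e)$ if $e$ is ordinary, and there are none if $e$ is a bridge. So Item~\ref{delcon} holds with $x=1$.

If $G$ is a disjoint union of bouquets, then $F(G)=1+\varepsilon c(G)$, where $c(G)$ counts the sets of loops at a single vertex that form a member of $\C$. The count $c$ is additive on disjoint unions. It is also additive on joins, because a set with loops from both factors forms a settled bouquet. As $\varepsilon^2=0$, Items~\ref{mult} and~\ref{edgeless} hold with $\alpha=1$. Every set of loops of a basic bouquet forms a settled bouquet, so $q=r=s=1$, and Item~\ref{relations} holds with $u=v=1$. But for $B\in\C$ we have $F(B)=1+\varepsilon$, whereas $R(B;1,0,1,1)=1$. Hence (a) fails.
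\end{proof}

\begin{cor}\label{false}
Theorem~\ref{recipe} becomes false if the assumption that $\M$ admits slides is simply omitted.
\end{cor}

\begin{proof}
Let $\M$ consist of the ribbon graphs with at most two edges. It is minor closed, even if loops may be contracted, and it contains the basic bouquets. The bouquet with two interlaced loops, exactly one of them twisted, is not settled. It is linked in $\M$ only to itself, since a link would require a graph with three edges. Now apply Theorem~\ref{exact}.
\end{proof}

\end{document}
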